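\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hel}{\mathsf{H}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{assum}{Assumption}

\begin{document}
\title{Minimax Optimal Estimation of KL Divergence\\ in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical minimax rates for estimating the Kullback-Leibler divergence between continuous distributions hold for a fixed dimension $d$, and are uninformative until the sample size is exponential in $d$. We determine the minimax mean square error, up to factors that do not depend on $d$, for all sample sizes up to $e^{cd}$. The model is the nonparametric class of densities $e^{-V}$ with $I\preceq\nabla^2V\preceq\kappa I$. If the density ratio is bounded, then $d^{\Theta(1/\varepsilon)}$ samples are necessary and sufficient for error $\varepsilon$. If only the divergence is bounded, the number is $d^{\Theta(\sqrt{d/\varepsilon})}$, and the same number is needed for entropy and mutual information. A single estimator attains both rates for the divergence, whereas the nearest neighbor estimator can have bias at least of order $\sqrt d$.
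\end{abstract}

\section{Introduction}

Kullback-Leibler (KL) divergence, with entropy and mutual information as its closest relatives, is used to compare data sets, to measure dependence and to train models. It usually has to be estimated from samples, and these samples often have many coordinates. One would therefore like to know how the required sample size grows with the dimension.

For discrete distributions, the dependence on the alphabet size is understood \cite{bu,hjw}. For continuous distributions, the minimax theory has been developed with the dimension $d$ held fixed. It covers densities that are bounded away from zero \cite{birge,krish}, densities that may vanish \cite{hjww,jgh}, and efficient estimation under conditions on the tails \cite{berrett}. Recent work requires smoothness of the density ratio only \cite{holzmann}. Zhao and Lai \cite{zhao} showed that the $k$ nearest neighbor (kNN) estimator of \cite{wang} is nearly minimax optimal for twice differentiable densities with a bounded ratio. They also suggested, on the basis of simulations, that an unbounded ratio may make the problem harder. For bounded smoothness, the rates in this literature have the form $n^{-O(1/d)}$, with constants that depend on $d$. Such a rate does not even tend to zero when $n\le e^d$.

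Less is known when $d$ grows. Variational estimators \cite{nwj,mine} attain the parametric rate if the log ratio belongs to a Barron-type class, or has a number of derivatives that grows with $d$ \cite{sreekumar}. Exponential lower bounds are known for the entropy of an arbitrary distribution after Gaussian smoothing \cite{goldfeld}, and for certifying a large divergence \cite{mcallester}. These results leave open whether a moderate divergence between two well behaved, twice differentiable densities can be estimated from fewer than exponentially many samples.

In this paper, we answer this question for strongly log-concave and log-smooth densities, the standard model of high dimensional sampling theory. We make two contributions. The first is an estimator with dimension-free guarantees. It maximizes the variational formula of \cite{nwj} over clipped polynomials. To reach error $\varepsilon$, it needs $d^{O(1/\varepsilon)}$ samples if the density ratio is bounded, and $d^{O(\sqrt{d/\varepsilon})}$ samples if only the divergence is bounded. The main tool is an inequality showing that polynomials approximate smooth functions under every density in the model as well as they do under the Gaussian, up to constant factors.

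The second contribution is a pair of matching lower bounds. They determine the minimax error up to constant factors, uniformly in the dimension and the sample size. At fixed accuracy, the sample complexity is thus polynomial in $d$ for a bounded ratio, and is $\exp(\Theta(\sqrt d\ln d))$ otherwise. So an unbounded ratio does make the problem harder, but it does not make it exponential. We obtain the second rate for entropy and mutual information as well.

The closest work in method is that of Bizeul and Klartag \cite{bizeul} on the regression of Lipschitz functions under log-concave measures. They obtain minimax rates, analogous to our rate for a bounded ratio, when polynomial approximation under the measure has the Gaussian rate. Lemma \ref{lem:approx} below proves this property for our class, together with a second order version. We have not found the lemma in the literature. Its proof combines the monotonicity of the Rayleigh quotient under Gaussian convolution, due to Klartag and Putterman \cite{klartag}, with the frequency function method of unique continuation \cite{poon}. A related comparison of eigenvalues is due to E. Milman \cite{milman}. The exponent $\sqrt d$ also occurs in learning convex sets under a known Gaussian distribution \cite{kos}.

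Section \ref{sec:problem} states the problem and defines the estimator. Sections \ref{sec:bias} and \ref{sec:var} bound its bias and variance, and Section \ref{sec:m} gives the minimax results. Section \ref{sec:ex} compares with the kNN estimator in an example, and Section \ref{sec:con} concludes.

\section{Problem Statement}\label{sec:problem}

We observe independent samples $X_1,\dots,X_N$ from a pdf $f$ and $Y_1,\dots,Y_M$ from a pdf $g$ on $\R^d$. With $\phi=\ln(f/g)$, the quantity to be estimated is
\[
D(f\|g)=\E_f[\phi].
\]
Put $n=\min\{N,M\}$, and fix $\kappa>1$ and $K>0$. Let $\cC$ be the set of pdfs $e^{-V}$ such that $\nabla V$ is Lipschitz and $I\preceq\nabla^2V\preceq\kappa I$ almost everywhere. We consider two cases.

\begin{assum}\label{as:a}
(a) $f,g\in\cC$; (b) $f\le e^Kg$ everywhere.
\end{assum}

\begin{assum}\label{as:b}
(a) $f,g\in\cC$; (b) $D(f\|g)\le K$.
\end{assum}

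Condition (a) controls the smoothness and the tails. It imposes no sparsity, independence or low dimensional structure, and both pdfs are unknown. Assumption \ref{as:a} implies Assumption \ref{as:b}. A pair of Gaussians with the same covariance and different means can satisfy the second assumption, but never the first.

For a bounded function $T$, let $\Gamma(T)=\E_f[T]-\E_g[e^T]+1$. Then
\begin{equation}\label{eq:gap}
D(f\|g)-\Gamma(T)=\E_f\big[e^{T-\phi}-1-(T-\phi)\big]\ge0 .
\end{equation}
Let $\cP_\ell$ be the space of polynomials of degree at most $\ell$, which has dimension $m_\ell=\binom{d+\ell}{\ell}$. Write $[x]_b$ for the point of $[-b,b]$ nearest to $x$, and define
\[
\mathcal T_\ell=\big\{[\,p_0+[p_1]_2\,]_b:\ p_0,p_1\in\cP_\ell,\ 0\le b\le\ell\big\}.
\]
Our estimator is
\begin{equation}\label{eq:est}
\hat D_\ell=\sup_{T\in\mathcal T_\ell}\Big\{\frac1N\sum_{i=1}^NT(X_i)-\frac1M\sum_{j=1}^Me^{T(Y_j)}+1\Big\},
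\end{equation}
with $\ell=\ell_n$, the largest integer such that $e^{2\ell}m_\ell\le\sqrt n$. It does not use $\kappa$ or $K$. It is also affine invariant, so our upper bounds remain valid after any unknown invertible affine map of the data.

The rates will be expressed through the solution $\lambda\in(0,d]$ of
\begin{equation}\label{eq:lambda}
\lambda\ln(ed/\lambda)=\ln n,\qquad 2\le n\le e^d .
\end{equation}
If $\ln n\le d^{3/4}\ln^2 d$, for example, then $\lambda\asymp\ln n/\ln d$ provided $n\ge d$.

Throughout, $c$, $C$ and the constants in $\asymp$, $O$ and $\Theta$ are positive and depend only on $\kappa$ and $K$. Norms of matrix valued functions use the Frobenius norm. We write $\Hel(f,g)=\|\sqrt f-\sqrt g\|_{2}$ for the Hellinger distance, so that $\Hel^2\le D$.

We use two standard facts \cite{bgl,aida}. First, if a pdf $e^{-V}$ is $\alpha$-strongly log-concave, meaning that $\nabla^2V\succeq\alpha I$, then Lipschitz functions have Gaussian tails under it, and
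\begin{equation}\label{eq:poincare}
\Var F\le\alpha^{-1}\E|\nabla F|^2,\qquad \|F-\E F\|_q\le\sqrt{q/\alpha}\,\|\nabla F\|_q\quad(q\ge2).
\end{equation}
Second, let $X$ have pdf $e^{-V}\in\cC$. Put $X_s=X+\sqrt sZ$ with $Z$ an independent standard Gaussian vector, and let $e^{-V_s}$ be the pdf of $X_s$. Given $X_s$, the law of $X$ is $(1+1/s)$-strongly log-concave. The identity $\nabla^2V_s=I/s-\Cov(X|X_s)/s^2$, with the Poincar\'e and Cram\'er-Rao inequalities, gives
\begin{equation}\label{eq:heat}
\frac{I}{1+s}\preceq\nabla^2V_s\preceq\frac{\kappa I}{1+s}.
\end{equation}

\section{Bias Analysis}\label{sec:bias}

The estimator $\hat D_\ell$ is the empirical version of $D_\ell=\sup_{T\in\mathcal T_\ell}\Gamma(T)$. In this section we bound $D(f\|g)-D_\ell$. By \eqref{eq:gap}, this requires approximating $\phi$ by polynomials under an unknown distribution.

\subsection{Polynomial Approximation}

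Let $\mu$ be the law of $X$, with pdf in $\cC$, and let $Q_su(y)=\E[u(X)|X_s=y]$. Denote the norm of $L^2(\mu)$ by $\|\cdot\|$, and the distance from $F$ to $\cP_\ell$ in this norm by $e_\ell(F)$.

\begin{lem}\label{lem:approx}
(a) If $u$ is orthogonal to $\cP_\ell$ in $L^2(\mu)$, then for all $s>0$,
\[
\E\big[Q_su(X_s)^2\big]\le(1+s)^{-(\ell+1)}\|u\|^2 .
\]
(b) If $F,\nabla F\in L^2(\mu)$ and $\ell\ge1$, then $e_\ell(F)\le\|\nabla F\|/\sqrt\ell$.

(c) If in addition $\nabla^2F\in L^2(\mu)$, put $B^2=\|\nabla^2F\|^2+2\kappa\|\nabla F\|^2$. Then for $\ell\ge2$,
\[
e_\ell(F)\le\frac{2B}{\ell-1},\qquad \|\nabla F\|^4\le2B^2\Var F .
\]
\end{lem}

\begin{proof}
(Outline) We show that $(1+s)$ times the Rayleigh quotient of $Q_su$ is nonincreasing in $s$. Orthogonality to $\cP_\ell$ forces its limit to be at least $\ell+1$. This limit is taken in a fixed dimension, but monotonicity carries the conclusion back to every $s$ with no constant lost. Parts (b) and (c) follow by duality. The full proof is in Appendix \ref{ap:approx}.
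\end{proof}

Part (a) is an equality for Hermite polynomials of degree $\ell+1$ under the standard Gaussian.

\subsection{The Cases of Bounded and Unbounded Density Ratio}

The two assumptions lead to different bounds on
\[
J=1+\E_f|\nabla\phi|^2+\E_g|\nabla\phi|^2 .
\]

\begin{lem}\label{lem:ratio}
Let $f,g\in\cC$ and $\eta=1/(2\kappa)$.

(a) $D(f\|g)$, $D(g\|f)$ and $-\ln\int\sqrt{fg}$ agree up to factors that depend only on $\kappa$.

(b) Under Assumption \ref{as:b}, $\E_fe^{\eta|\phi|}+\E_ge^{\eta|\phi|}\le C$ and $J\le C\sqrt d$.

(c) Under Assumption \ref{as:a}, $J\le C$.
\end{lem}

\begin{proof}
See Appendix \ref{ap:ratio}.
\end{proof}

\begin{thm}\label{thm:bias}
For every $\ell\ge1$,
\[
0\le D(f\|g)-D_\ell\le
\begin{cases}
C/\ell&\text{under Assumption \ref{as:a}},\\
Cd/\ell^2&\text{under Assumption \ref{as:b}}.
\end{cases}
\]
\end{thm}

\begin{proof}
(Outline) Lemma \ref{lem:approx} gives a polynomial close to $\phi$ in $L^2(f)$. This alone is not enough, because $\E_ge^T$ is sensitive to rare points at which $T$ is much larger than $\phi$. We therefore construct a second polynomial that is within $1$ of $\phi$ outside a very small set, and use it to clip the first. The full proof is in Appendix \ref{ap:bias}.
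\end{proof}

The bound $C/\ell$ also holds for many pdfs outside $\cC$. Suppose only that $g\le Ag_0$ for some $g_0\in\cC$, and that $f=e^\phi g$ with $\phi$ an $A$-Lipschitz function bounded by $K$. Let $p$ be the best approximation of $\phi$ from $\cP_\ell$ in $L^2(g_0)$, where $\ell\ge K$. Then $T=[p]_K$ satisfies
\[
D(f\|g)-\Gamma(T)\le\tfrac12e^K\E_g(T-\phi)^2\le\frac{A^3e^K}{2\ell}.
\]
Here $g$ may be discontinuous or multimodal.

\section{Variance Analysis}\label{sec:var}

The next bound needs no assumption on $f$ or $g$. It controls both the variance of $\hat D_\ell$ and the remaining part $\E\hat D_\ell-D_\ell$ of its bias.

\begin{thm}\label{thm:var}
$\E(\hat D_\ell-D_\ell)^2\le Ce^{2\ell}m_\ell/n$.
\end{thm}

\begin{proof}
Each $T\in\mathcal T_\ell$ is obtained from the five polynomials $p_0\pm2$, $p_0+p_1$ and $\pm b$ by a fixed sequence of maxima and minima. Hence $\mathcal T_\ell$ and $\{e^T:T\in\mathcal T_\ell\}$ are VC-subgraph classes of dimension at most $Cm_\ell$. Both are bounded by $e^\ell$. For a VC-subgraph class of dimension $v$ bounded by $U$, the largest deviation of the mean of $n$ samples from its expectation has second moment at most $CU^2v/n$ \cite[Theorems 2.6.7 and 2.14.1]{vw}. Finally, $|\hat D_\ell-D_\ell|$ is at most the sum of these deviations for the two samples.
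\end{proof}

We now combine the two theorems. The choice of $\ell_n$ makes the bound in Theorem \ref{thm:var} at most $Cn^{-1/2}$. Moreover, $\ell_n+1\ge c\lambda$. To see this, suppose that $x=(\ell_n+1)/\lambda\le1$. The maximality of $\ell_n$, the bound $m_\ell\le(2ed/\ell)^\ell$ for $\ell\le d$, and $\lambda\le\ln n$ give
\[
\tfrac12\ln n<x\lambda\ln\frac{2e^3d}{x\lambda}\le x\Big(1+\ln\frac{2e^2}{x}\Big)\ln n ,
\]
so $x\ge c$. We also have $0\le D_\ell\le D(f\|g)\le K$ and $n^{-1/4}\le C/\lambda\le Cd/\lambda^2$. Therefore, for all $d$ and all $2\le n\le e^d$,
\begin{equation}\label{eq:mse}
\E\big(\hat D_{\ell_n}-D(f\|g)\big)^2\le
\begin{cases}
C\min\{1,\lambda^{-2}\}&\text{under Assumption \ref{as:a}},\\
C\min\{1,d^2\lambda^{-4}\}&\text{under Assumption \ref{as:b}}.
\end{cases}
\end{equation}

\section{Minimax Analysis}\label{sec:m}

Let $\mathcal S_a$ and $\mathcal S_b$ be the sets of pairs satisfying Assumptions \ref{as:a} and \ref{as:b}. Define
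\[
R_a(N,M)=\inf_{\hat D}\sup_{(f,g)\in\mathcal S_a}\E\big(\hat D-D(f\|g)\big)^2,
\]
and define $R_b(N,M)$ in the same way over $\mathcal S_b$. The following is our main result.

\begin{thm}\label{thm:main}
There are $c_0,d_0>0$, depending only on $\kappa$ and $K$, such that for all $d\ge d_0$ and all $N,M$ with $2\le n\le e^{c_0d}$,
\[
R_a(N,M)\asymp\min\{1,\lambda^{-2}\},\qquad R_b(N,M)\asymp\min\{1,d^2\lambda^{-4}\}.
\]
The estimator $\hat D_{\ell_n}$ attains both rates. The lower bounds hold even if the pdf with the larger sample is known to be a given Gaussian.
\end{thm}

\begin{proof}
(Outline) The upper bounds are \eqref{eq:mse}. For the lower bounds, we perturb the logarithm of a Gaussian pdf by a Gaussian random field with covariance $\sigma^2\rho(x,y)^\ell$, where $\rho$ is the cosine of the angle between $x$ and $y$. Its values at $n$ sample points are almost independent when $\ell$ is a large multiple of $\lambda$, so the perturbation cannot be detected. It nevertheless changes the divergence by an amount of order $\sigma^2$. At most points its Hessian has size $\sigma\ell/\sqrt d$ and its gradient has size $\sigma\sqrt\ell$, and these sizes produce the two rates. An extension argument makes the bounds hold everywhere. The full proof is in Appendix \ref{ap:main}.
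\end{proof}

In terms of sample size, let $d^{-1/2}\le\varepsilon\le\varepsilon_0$, where $\varepsilon_0$ is a small constant. The smallest $n$ for which a root mean square error $\varepsilon$ is attainable equals
\[
d^{\,\Theta(1/\varepsilon)}\ \text{ over }\mathcal S_a,\qquad d^{\,\Theta(\sqrt{d/\varepsilon})}\ \text{ over }\mathcal S_b .
\]

The second rate also governs entropy and mutual information, and here no bound on the target is needed. For $X$ with pdf $f$, let $h(f)=-\E_f\ln f$. Let $I(f)$ be the mutual information between the first $\lfloor d/2\rfloor$ coordinates of $X$ and the others.

\begin{thm}\label{thm:mi}
There are $c_0,C_0,d_0>0$, depending only on $\kappa$, with the following property. If $d\ge d_0$, $n\le e^{c_0d}$ and $\lambda\ge C_0\sqrt d$, then the minimax mean square errors of estimating $h(f)$ and $I(f)$ over $f\in\cC$ from $n$ samples are both $\asymp d^2\lambda^{-4}$.
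\end{thm}

\begin{proof}
(Outline) Lemma \ref{lem:approx} bounds the local covering numbers of $\cC$. Covering along paths then gives a global net, and we use the best code length over this net, in the spirit of \cite{yang}. The lower bounds use the construction of Theorem \ref{thm:main}. The full proof is in Appendix \ref{ap:mi}.
\end{proof}

\section{An Example}\label{sec:ex}

For $M=N-1$, the kNN estimator of \cite{wang} is $\hat D_{\rm NN}=\frac dN\sum_i\ln(\nu_i/\epsilon_i)$. Here $\epsilon_i$ and $\nu_i$ are the Euclidean distances from $X_i$ to its $k$-th nearest neighbors in the first and second sample. Although it is nearly optimal in fixed dimension \cite{zhao}, it fails in the range of Theorem \ref{thm:main}.

\begin{prop}
Let $t=2\sqrt{K/d}$, $f=\mathcal N(0,I/(1+t))$ and $g=\mathcal N(0,I)$. For large $d$, $(f,g)\in\mathcal S_b$, but $\E\hat D_{\rm NN}\ge c\sqrt d$ whenever $k<N\le e^{cd}$.
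\end{prop}

\begin{proof}
We have $D(f\|g)\le dt^2/4=K$. Rescale so that $X_i\sim\mathcal N(0,I)$. The expectation depends only on the marginal laws of $\nu_1$ and $\epsilon_1$, so we may take $Y_{j-1}=\sqrt{1+t}\,X_j$. Outside an event of probability $Ne^{-cd}$, all $|X_j|^2$ lie in $[0.9d,1.1d]$, and $|X_1\cdot X_j|\le0.1d$ for $j\ge2$. In that case
\[
|X_1-Y_{j-1}|^2-|X_1-X_j|^2\ge0.8\,td,\qquad |X_1-X_j|^2\le2.4\,d ,
\]
so $d\ln(\nu_1/\epsilon_1)\ge\frac d2\ln(1+t/3)$. The $L^2$ norm of $\ln(\nu_1/\epsilon_1)$ is at most $CN\ln d$. By the Cauchy-Schwarz inequality, the exceptional event contributes $o(1)$ when $\ln N/d$ is small enough.
\end{proof}

\section{Conclusion}\label{sec:con}

We have found the minimax rates of KL divergence estimation for strongly log-concave and log-smooth densities when the sample size is at most $e^{c_0d}$. At fixed accuracy, the sample complexity is polynomial in $d$ if the density ratio is bounded. It is $\exp(\Theta(\sqrt d\ln d))$ if only the divergence is bounded, and likewise for entropy and mutual information. We have not determined how the constants depend on $\kappa$ and $K$. The optimization in \eqref{eq:est} is not convex, and we make no claim about its running time.

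\appendices

\section{Proof of Lemma \ref{lem:approx}}\label{ap:approx}

By density, we may assume that $F\in C_c^\infty$, and that $u\ne0$ is a $C_c^\infty$ function minus its projection onto $\cP_\ell$. Write $u_s=Q_su$ and $F_s=Q_sF$. Let $\mu_s$ be the law of $X_s$, with inner product $\langle\cdot,\cdot\rangle_s$ and norm $\|\cdot\|_s$, and let $\cL_s=\Delta-\nabla V_s\cdot\nabla$.

The derivatives of $u_s$, $F_s$ and $V_s$ are expressed by conditional moments given $X_s=y$. They grow polynomially in $y$, locally uniformly in $s>0$, which justifies the integrations by parts below. Martingale convergence gives $\langle u_s,F_s\rangle_s\to\E_\mu[uF]$ and $\|u_s\|_s\to\|u\|$ as $s\to0$.

\textbf{Evolution equations.} The densities of $\mu_s$ and $u_s\mu_s$ both solve the heat equation. Hence $\partial_su_s=\Box u_s$, where $\Box=\frac12\Delta-\nabla V_s\cdot\nabla$. For smooth $v_s$ of polynomial growth, $\frac{d}{ds}\int v_s\,d\mu_s=\int(\partial_s-\Box)v_s\,d\mu_s$. Taking $v_s=u_sF_s$ gives
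\begin{equation}\label{eq:ev1}
\frac d{ds}\langle u_s,F_s\rangle_s=-\langle\nabla u_s,\nabla F_s\rangle_s=\langle u_s,\cL_sF_s\rangle_s .
\end{equation}
Taking $v_s=|\nabla u_s|^2$ gives
\begin{align}
\frac d{ds}\|\nabla u_s\|_s^2&=-\|\nabla^2u_s\|_s^2-2\langle\nabla^2V_s\nabla u_s,\nabla u_s\rangle_s\nonumber\\
&\le-\|\cL_su_s\|_s^2-\frac{\|\nabla u_s\|_s^2}{1+s}.\label{eq:ev2}
\end{align}
The last step uses \eqref{eq:heat} and Bochner's identity $\|\cL_sv\|_s^2=\|\nabla^2v\|_s^2+\langle\nabla^2V_s\nabla v,\nabla v\rangle_s$. These computations, which follow \cite{klartag}, do not use orthogonality and apply equally to $F$.

\textbf{Proof of (a).} Let $U(s)=\|u_s\|_s^2$. It is positive, since Gaussian convolution is injective. Let
\[
R(s)=\|\nabla u_s\|_s^2/U(s)=-(\ln U)'(s).
\]
By the Cauchy-Schwarz inequality, $\|\nabla u_s\|_s^4\le U\|\cL_su_s\|_s^2$. So \eqref{eq:ev2} gives $R'\le-R/(1+s)$, which means that $(1+s)R(s)$ is nonincreasing.

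We next bound $U(s)$ for large $s$. Translate $\mu$ to have mean zero, and let $\gamma_s$ be the pdf of $\mathcal N(0,sI)$. By Jensen's inequality, the pdf of $\mu_s$ is at least $\gamma_se^{-\E|X|^2/(2s)}$. If $X'$ is an independent copy of $X$, then
\[
U(s)\le e^{\E|X|^2/(2s)}\int\frac{((u\mu)*\gamma_s)^2}{\gamma_s}=e^{\E|X|^2/(2s)}\,\E\big[u(X)u(X')e^{X\cdot X'/s}\big].
\]
Expand the last exponential. The terms of order at most $\ell$ vanish by orthogonality. The remainder is at most
\[
s^{-(\ell+1)}\,\E\big[|u(X)u(X')|\,|X\cdot X'|^{\ell+1}e^{|X\cdot X'|/s}\big],
\]
and this expectation stays bounded as $s\to\infty$ because $\mu$ has Gaussian tails. Thus $s^{\ell+1}U(s)$ stays bounded, by a quantity that may depend on $d$ and $u$.

Suppose that $a=(1+s_0)R(s_0)<\ell+1$ for some $s_0$. Monotonicity gives $R(s)\le a/(1+s)$ for $s\ge s_0$. Then $(1+s)^aU(s)$ is bounded away from zero, a contradiction. Therefore $R(s)\ge(\ell+1)/(1+s)$ for all $s>0$, and integration gives (a).

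\textbf{Proof of (b) and (c).} Differentiation and integration by parts under the conditional law give
\[
\nabla F_s=\Cov(F,X|X_s)/s=Q_s\nabla F-\Cov(F,\nabla V|X_s).
\]
The conditional law has Poincar\'e constant at most $s$. Consequently,
\[
\|\nabla F_s\|_s\le\|\nabla F\|,\qquad\|\nabla F_s-Q_s\nabla F\|_s\le\kappa s\|\nabla F\|,
\]
and $\|Q_s\nabla F\|_s^2\ge\|\nabla F\|^2-s\|\nabla^2F\|^2$. The last two bounds imply $\|\nabla F_s\|_s^2\ge\|\nabla F\|^2-sB^2$. With \eqref{eq:ev2}, we obtain
\begin{equation}\label{eq:cum}
\int_0^t\|\cL_sF_s\|_s^2\,ds\le\|\nabla F\|^2-\|\nabla F_t\|_t^2\le\min\{\|\nabla F\|^2,\,tB^2\}.
\end{equation}

Let $u$ be $F$ minus its projection onto $\cP_\ell$, so that $\E_\mu[uF]=\|u\|^2=e_\ell(F)^2$. Put $w(s)=(1+s)^{-(\ell+1)/2}$. Integrating \eqref{eq:ev1} and using (a) gives
\[
e_\ell(F)\le\int_0^\infty w(s)\|\cL_sF_s\|_s\,ds .
\]
Since $\int w^2=1/\ell$, the Cauchy-Schwarz inequality and \eqref{eq:cum} prove (b). Since $w$ is decreasing, \eqref{eq:cum} also gives $\int w\|\cL_sF_s\|_s^2\le B^2\int w$. Hence $e_\ell(F)\le B\int w=2B/(\ell-1)$.

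Finally, by \eqref{eq:ev1},
\[
\Var F\ge\int_0^t\|\nabla F_s\|_s^2\,ds\ge t\|\nabla F\|^2-t^2B^2/2 .
\]
Taking $t=\|\nabla F\|^2/B^2$ completes the proof of (c). \hfill$\square$

\section{Proof of Lemma \ref{lem:ratio}}\label{ap:ratio}

We run the heat flow on both pdfs, as in \cite{chen}. Let $f^s=f*\gamma_s$, $g^s=g*\gamma_s$ and $\phi^s=\ln(f^s/g^s)$. For $a\in[-\eta,1+\eta]$, define
\[
\Lambda_s(a)=\ln\int(f^s)^a(g^s)^{1-a},
\]
and let $\nu_{a,s}$ be the pdf proportional to the integrand. By \eqref{eq:heat}, $\nabla^2\phi^s$ has operator norm at most $\kappa/(1+s)$. So $\nu_{a,s}$ is $1/(2(1+s))$-strongly log-concave.

Put $j_s(a)=\E_{\nu_{a,s}}|\nabla\phi^s|^2$. By \eqref{eq:poincare},
\[
|\partial_aj_s(a)|=\big|\Cov_{\nu_{a,s}}(|\nabla\phi^s|^2,\phi^s)\big|\le4\kappa\,j_s(a).
\]
Thus the values of $j_s$ on $[-\eta,1+\eta]$ differ by a factor of at most $e^{8\kappa}$. The heat equation and integration by parts give
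\[
\partial_s\Lambda_s(a)=-\tfrac12a(a-1)j_s(a).
\]
Since $\Lambda_s(1/2)\le0$, it follows that $\int_0^\infty j_s(1/2)\,ds<\infty$, and hence $\liminf_{s\to\infty}(1+s)j_s(1/2)=0$. Also $\Lambda_s(0)=\Lambda_s(1)=0$ and
\[
0\le\Lambda_s''(a)=\Var_{\nu_{a,s}}\phi^s\le2(1+s)j_s(a).
\]
So $\Lambda_s(a)\to0$ along a sequence $s\to\infty$. Therefore, for $a\ne0,1$,
\[
\frac{\Lambda_0(a)}{a(a-1)}=\frac12\int_0^\infty j_s(a)\,ds ,
\]
and all these quantities agree up to the factor $e^{8\kappa}$. Their limits at $a=1$ and $a=0$ are $D(f\|g)$ and $D(g\|f)$, and the value at $a=1/2$ is $-4\ln\int\sqrt{fg}$. This proves (a).

Under Assumption \ref{as:b}, we get $\Lambda_0(a)\le C$ for $a=\pm\eta$ and $a=1\pm\eta$, which gives the exponential moments in (b). In particular, $\phi$ has bounded variance under $f$ and under $g$. Its Hessian has Frobenius norm at most $\kappa\sqrt d$. Under either pdf, Lemma \ref{lem:approx}(c) yields
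\[
\|\nabla\phi\|^4\le C\big(\kappa^2d+2\kappa\|\nabla\phi\|^2\big),
\]
so $J\le C\sqrt d$.

Under Assumption \ref{as:a}, $K-\phi$ is nonnegative and has a $\kappa$-Lipschitz gradient. Hence $|\nabla\phi|^2\le2\kappa(K-\phi)$, and (c) follows from the moment bounds in (b). \hfill$\square$

\section{Proof of Theorem \ref{thm:bias}}\label{ap:bias}

By Lemma \ref{lem:ratio}, it suffices to show under Assumption \ref{as:b} that
\[
D(f\|g)-D_\ell\le C\delta,\qquad\delta=\min\{J/\ell,\,d/\ell^2\}.
\]
Put $\theta=J/\ell$. We may assume that $\theta$ is smaller than a small constant. Otherwise $\delta\ge c$, because $J\le C\sqrt d$, and the bound $K$ suffices. For the same reason, $\theta^2\le C\delta$.

\textbf{A fine approximation.} Apply Lemma \ref{lem:approx}(b) and (c) under $f$, where $B^2\le Cd$. This gives $p\in\cP_\ell$ with $\E_f(p-\phi)^2\le C\delta$.

\textbf{A coarse approximation.} Now let $X\sim g$, and take norms under $g$. Put $t=\sqrt\theta/J\le1$ and
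\[
\bar\phi(x)=\E[Q_t\phi(X_t)|X=x].
\]
Fix $q\ge2$. Since $|\nabla\phi|$ is $\kappa$-Lipschitz, \eqref{eq:poincare} gives $\|\nabla\phi\|_q\le C_q\sqrt J$. Jensen's inequality, followed by \eqref{eq:poincare} for the law of $X$ given $X_t$, shows that
\[
\|\phi-\bar\phi\|_q\le\|\phi(X)-Q_t\phi(X_t)\|_q\le\sqrt{qt}\,\|\nabla\phi\|_q\le C_q\theta^{1/4}.
\]
If $u\perp\cP_\ell$ and $\|u\|_2=1$, then Lemma \ref{lem:approx}(a) gives
\[
\E_g[u\bar\phi]=\E[Q_tu(X_t)\,Q_t\phi(X_t)]\le(1+t)^{-\ell/2}\|\phi\|_2\le Ce^{-1/(4\sqrt\theta)}.
\]
So some $p_0\in\cP_\ell$ satisfies $\|p_0-\bar\phi\|_2\le Ce^{-1/(4\sqrt\theta)}$.

Let $E=\{|p_0-\phi|>1\}$. By Markov's inequality, $\Prob_g(E)\le C_m\theta^m$ for every $m$. H\"older's inequality and $\E_ge^{(1+\eta)\phi}\le C$ give the same statement for $\Prob_f(E)$.

\textbf{Combining the two.} Let $b=(5/\eta)\ln(1/\theta)$. Since $1/\theta\le\ell$ and $\theta$ is small, $b\le\ell$. Put
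\[
S=p_0+[p-p_0]_2,\qquad T=[S]_b\in\mathcal T_\ell .
\]
Outside $E$, the interval $[p_0-2,p_0+2]$ contains $\phi$, so $|S-\phi|\le\min\{|p-\phi|,3\}$. The same inequality holds for $T$ on $G=E^c\cap\{|\phi|\le b\}$. Thus $G$ contributes at most $C\delta$ to \eqref{eq:gap}.

The contribution of $G^c$ is at most
\[
\E_g[e^T\mathbf 1_{G^c}]+\E_f[(|\phi|+b)\mathbf 1_{G^c}].
\]
We have $T\le\phi$ on $\{\phi>b\}$, and $T\le3-b$ on $E^c\cap\{\phi<-b\}$. So the first term is at most $e^b\Prob_g(E)+\Prob_f(\phi>b)+e^{3-b}$. The second is at most $C(1+b)\Prob_f(G^c)^{1/2}$. By Lemma \ref{lem:ratio}(b), $\Prob_f(|\phi|>b)\le C\theta^5$. Taking $m\ge5/\eta+5$, both terms are at most $C\theta^2\le C\delta$. \hfill$\square$

\section{Proof of Theorem \ref{thm:main}}\label{ap:main}

It remains to prove the lower bounds. We refer to $\mathcal S_a$ and $\mathcal S_b$ as cases (a) and (b).

Rescale space so that $\cC$ corresponds to Hessians between $(1-\vartheta)I$ and $(1+\vartheta)I$, where $\vartheta=(\kappa-1)/(\kappa+1)$. Let $\gamma$ be the standard Gaussian measure. In this appendix, $L^q$ norms are taken under $\gamma$. Fix a small constant $\beta>0$, then a large constant $A_0$, and put
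\[
\ell=\lceil A_0\max\{\lambda,1\}\rceil,\qquad\tau=(\ell/d)^{\ell/2},\qquad\omega=\sqrt\tau+e^{-d/8}.
\]
If $c_0$ is small and $d_0$ is large, then $\ln(d/\ell)\ge\frac12\ln(ed/\max\{\lambda,1\})\ge1$. By \eqref{eq:lambda}, $\sqrt\tau\le n^{-A_0/8}$. Hence $\omega\le2e^{-\ell/8}$, and $n^3\omega$ can be made as small as we wish.

Let $\rho(x,y)=x\cdot y/(|x||y|)$. For independent $X,Y\sim\gamma$,
\begin{equation}\label{eq:rho}
\E\rho(X,Y)^{2\ell}=\frac{(2\ell-1)!!}{d(d+2)\cdots(d+2\ell-2)}\le\tau^2 .
\end{equation}

\subsection{A Random Field}

Let $\Psi(x)=(x/|x|)^{\otimes\ell}$, and let $G$ be a standard Gaussian tensor of order $\ell$. The field $W(x)=\langle G,\Psi(x)\rangle$ has covariance $\rho(x,y)^\ell$. Call $x$ \emph{good} if $|x|\ge\sqrt d/2$, $|\nabla W(x)|\le C_1\sqrt\ell$, and
\begin{equation}\label{eq:good}
|W(y)-W(x)-\nabla W(x)\cdot(y-x)|\le\frac{C_1\ell}{\sqrt d}\,|y-x|^2\quad\text{for all }y\ne0 .
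\end{equation}

\begin{lem}\label{lem:good}
For a suitable absolute constant $C_1\ge1$, each $x$ with $|x|\ge\sqrt d/2$ is good with probability at least $1-e^{-d}$.
\end{lem}

\begin{proof}
For $j\le3$, unit vectors $v_1,\dots,v_j$ and $|y|\ge\sqrt d/4$, we have
\begin{equation}\label{eq:psi}
\|\partial_{v_1}\cdots\partial_{v_j}\Psi(y)\|\le C(\ell/d)^{j/2}.
\end{equation}
Indeed, the square of the left side is a derivative of order $2j$ of $\rho^\ell$, evaluated at $(y,y)$. The first derivatives of $\rho$ vanish there. So each nonzero term of the chain rule contains at most $j$ derivatives of $\rho$ as factors, and is at most $C\ell^j|y|^{-2j}$.

We use the following consequence of the Sudakov-Fernique inequality and Gaussian concentration \cite{vershynin}. Let $\Theta$ be a tensor valued, $a$-Lipschitz map on a subset of a ball of radius $r$ in $\R^{2d}$, with $\|\Theta\|\le ar$. Then $\sup|\langle G,\Theta\rangle|\le5ar\sqrt d$ with probability at least $1-e^{-2d}$.

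Put $r_0=\frac14\sqrt{d/\ell}$. We apply this bound to four kinds of maps.
\begin{enumerate}
\item The map $v\mapsto\partial_v\Psi(x)$ on $|v|\le1$. It gives $|\nabla W(x)|\le C\sqrt\ell$.
\item The map $(w,v)\mapsto\partial_v^2\Psi(x+r_0w)$ on $|w|,|v|\le1$, which is $C\ell/d$-Lipschitz by \eqref{eq:psi}. It gives \eqref{eq:good} for $|y-x|\le r_0$.
\item For each $r=2^{-j}\sqrt d/4\ge r_0$ with $j\ge0$, the map $w\mapsto\Psi(x+w)-\Psi(x)-\partial_w\Psi(x)$ on $|w|\le r$, which is $Cr\ell/d$-Lipschitz. It gives \eqref{eq:good} for $r/2\le|y-x|\le r$.
\item The map $\Psi$ on the unit sphere, which is $\sqrt\ell$-Lipschitz because $1-\rho^\ell\le\ell(1-\rho)$. It gives $\sup|W|\le C\sqrt{\ell d}$. Together with item 1, this gives \eqref{eq:good} for $|y-x|\ge\sqrt d/4$.
\end{enumerate}
There are at most $4+\log_2\ell$ maps, so a union bound finishes the proof.
\end{proof}

Let $A$ be the set of good points. Since $\gamma(|x|<\sqrt d/2)\le e^{-d/4}$, we have $\E\gamma(A^c)\le2e^{-d/4}$.

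\subsection{Construction of the Alternatives}

Define
\begin{align*}
&\text{case (a):}&&\sigma=\frac{\beta}{C_1\sqrt\ell},&&\chi(t)=\beta\sin(t/\beta);\\
&\text{case (b):}&&\sigma=\frac\beta{C_1}\min\Big\{1,\frac{\sqrt d}\ell\Big\},&&\chi(t)=t .
\end{align*}
In both cases $\sigma^2\ge c/\ell$, and $\sigma^4$ has the order claimed in the theorem.

Put $u=\chi(\sigma W)$. For $x\in A$, let
\[
P_x^\pm(y)=u(x)+\nabla u(x)\cdot(y-x)\pm3\beta|y-x|^2 .
\]
Then $P_x^-\le u\le P_x^+$ away from the origin. In case (b), this is immediate from \eqref{eq:good}. In case (a), we also have $\sigma|\nabla W(x)|\le\beta$. For $|y-x|\le1$, this gives $\sigma|W(y)-W(x)|\le2\beta|y-x|$, and we use $|\chi''|\le1/\beta$. For $|y-x|>1$, we use $|u|\le\beta$ and $|\nabla u(x)|\le\beta$.

When $A$ is nonempty, we extend $u$ from $A$ by the formula of Azagra, Le Gruyer and Mudarra \cite{azagra}. Let $v=\inf_{x\in A}P_x^+$, replaced by $\min\{v,\beta\}$ in case (a). Set
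\[
\tilde u=\operatorname{conv}\big(v+3\beta|\cdot|^2\big)-3\beta|\cdot|^2,
\]
where $\operatorname{conv}$ is the convex envelope. The symmetric second differences of $v+3\beta|\cdot|^2$ with step $z$ are at most $12\beta|z|^2$. The envelope inherits this bound, as one sees by translating each convex combination by $\pm z$. Hence $\nabla\tilde u$ is $6\beta$-Lipschitz.

Each $P_x^-+3\beta|\cdot|^2$ is an affine minorant of $v+3\beta|\cdot|^2$. So $P_x^-\le\tilde u\le P_x^+$ for all $x\in A$, and
\begin{equation}\label{eq:ext}
|\tilde u-u|\le6\beta\dist(\cdot,A)^2 .
\end{equation}
In case (a), $-\beta+3\beta|\cdot|^2$ is another convex minorant, and therefore $|\tilde u|\le\beta$.

The alternative is the probability measure $P_G=p\gamma$ with $p\propto e^{\tilde u}$. Its pdf belongs to $\cC$ when $6\beta\le\vartheta$.

\subsection{Separation}

With $\xi\sim\mathcal N(0,1)$, define
\[
\Phi(z)=e^{\chi(\sigma z)}/\E e^{\chi(\sigma\xi)},\qquad r=\Phi(W),\qquad H_0=\E\big(\sqrt{\Phi(\xi)}-1\big)^2 .
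\]
Since $\E\Phi(\xi)=1$, $H_0$ lies between $\Var\sqrt{\Phi(\xi)}$ and twice this variance. On $[-1,1]$ the slope of $\sqrt\Phi$ is at least $c\sigma$. Together with the Gaussian Poincar\'e inequality, this gives $H_0\asymp\sigma^2$, with absolute constants.

For standard Gaussians $\xi,\xi'$ that are jointly Gaussian with correlation $\varrho$, the Hermite expansion gives
\begin{equation}\label{eq:cov}
|\Cov(F(\xi),F(\xi'))|\le|\varrho|\Var F(\xi).
\end{equation}
By \eqref{eq:rho}, it follows that $\Var\int F(W)\,d\gamma\le\tau\Var F(\xi)$. Markov's and Chebyshev's inequalities now give an event $\mathcal E$, of probability at least $3/4$, on which
\[
\gamma(A^c)\le Ce^{-d/4},\quad\|r\|_4\le C,\quad\big|\|r\|_1-1\big|+\big|\|\sqrt r-1\|_2^2-H_0\big|\le C\sqrt\tau .
\]
On $\mathcal E$ we have $\gamma(A)\ge1/2$. Gaussian concentration then gives $\|e^{6\beta\dist(\cdot,A)^2}\|_4\le C$ for small $\beta$. By \eqref{eq:ext} and H\"older's inequality,
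\[
\|e^{\tilde u}\|_2\le C,\qquad\|e^{\tilde u}-e^u\|_1\le C\gamma(A^c)^{1/2}.
\]
After normalization, we obtain on $\mathcal E$
\begin{equation}\label{eq:pr}
\|p\|_2\le C,\qquad\|p-r\|_1\le C\omega .
\end{equation}
Thus $\Hel^2(P_G,\gamma)=H_0+O(\sqrt\omega)$. Since $\omega\le2e^{-\ell/8}$ and $\sigma^2\ge c/\ell$, the error term is at most $H_0/2$ when $A_0$ is large. By Lemma \ref{lem:ratio}(a),
\begin{equation}\label{eq:sep}
\Hel^2(P_G,\gamma)\asymp D(P_G\|\gamma)\asymp D(\gamma\|P_G)\asymp\sigma^2\quad\text{on }\mathcal E ,
\end{equation}
with constants depending only on $\kappa$.

Recall that $\sigma\le\beta$. For small $\beta$, both $(P_G,\gamma)$ and $(\gamma,P_G)$ therefore belong to $\mathcal S_b$. In case (a) they belong to $\mathcal S_a$, since $e^{-2\beta}\le p\le e^{2\beta}$.

\subsection{Indistinguishability}

For $x=(x_1,\dots,x_n)$, let $\Sigma(x)$ be the covariance matrix of $(W(x_i))_i$. Define
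\[
S=\Big\{x:\sum_{i\ne j}|\rho(x_i,x_j)|^\ell\le\zeta\Big\},\qquad\zeta=1/n .
\]
For $x\in S$, the eigenvalues of $\Sigma(x)$ lie in $[1-\zeta,1+\zeta]$. The density of $\mathcal N(0,\Sigma(x))$ is then at most $(\frac{1+\zeta}{1-\zeta})^{n/2}$ times that of $\mathcal N(0,(1+\zeta)I)$. Also $\Phi(\sqrt{1+\zeta}\,z)\le\Phi(z)e^{\sigma\zeta|z|}$. Therefore
\[
\E\prod_{i=1}^nr(x_i)\le\Big(\frac{1+\zeta}{1-\zeta}\Big)^{n/2}\big(\E\Phi(\sqrt{1+\zeta}\,\xi)\big)^n\le C_2\qquad(x\in S).
\]
On $\mathcal E$, we have $\|r\|_1^n\le C$. Markov's inequality, the Cauchy-Schwarz inequality and \eqref{eq:rho} give
\[
\int_{S^c}r^{\otimes n}\,d\gamma^n\le Cn^3\|r\|_2^2\,\tau\le Cn^3\omega .
\]
By \eqref{eq:pr}, $\|p^{\otimes n}-r^{\otimes n}\|_1\le Cn\omega$ on $\mathcal E$. Since $n^3\omega$ is small, every test $0\le\psi\le1$ satisfies
\begin{equation}\label{eq:test}
\E\Big[\mathbf 1_{\mathcal E}\int\psi\,dP_G^n\Big]\le C_2\int\psi\,d\gamma^n+\frac18 .
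\end{equation}

We finish with Le Cam's argument. Suppose that a functional differs by at least $\Delta$ between $\gamma$ and $P_G$, for every $G$ in an event $\mathcal E'\subset\mathcal E$ of probability at least $1/2$. Given an estimator, let $\psi$ be the conditional probability, given the $n$ samples, that it is at least $\Delta/2$ from the value at $\gamma$. If $\int\psi\,d\gamma^n\ge1/(8C_2)$, the risk at $\gamma$ is at least $\Delta^2/(32C_2)$. Otherwise \eqref{eq:test} gives some $G\in\mathcal E'$ with $\int\psi\,dP_G^n\le1/2$, and the risk at $P_G$ is at least $\Delta^2/8$.

Apply this to $(\gamma,\gamma)$ against $(P_G,\gamma)$ if $n=N$, and against $(\gamma,P_G)$ if $n=M$. The other sample has the same law under all hypotheses, so it acts only as randomization. By \eqref{eq:sep} we may take $\Delta=c\sigma^2$, and the risk is at least $c\sigma^4$. \hfill$\square$

\section{Proof of Theorem \ref{thm:mi}}\label{ap:mi}

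\textbf{A net for $\cC$.} Let $\ell=\ell_n$ and $\delta=C_3\sqrt d/\ell$, with $C_3$ large. If $C_0$ is large, then $\delta\le1/2$.

Fix $g\in\cC$, and let $f\in\cC$ satisfy $\Hel(f,g)\le2\delta$. By Lemma \ref{lem:ratio}, $D(f\|g)\le C\delta^2$ and $J\le C\sqrt d$, and \eqref{eq:poincare} gives $\|\nabla\phi\|_{L^4(f)}^2\le C\sqrt d$. Hence $w=\sqrt{f/g}$ satisfies $\|\nabla w\|_{L^2(g)}^2\le J$ and
\[
\|\nabla^2w\|_{L^2(g)}\le\tfrac12\kappa\sqrt d+\tfrac14\|\nabla\phi\|_{L^4(f)}^2\le C\sqrt d .
\]
By Lemma \ref{lem:approx}(c), $w$ is within $\delta/4$ of its projection onto $\cP_\ell$. This projection lies in the ball of radius $2\delta$ about the constant $1$. A $\delta$-separated family of such $f$ has $\delta/2$-separated projections, and so has at most $9^{m_\ell}$ members. Every Hellinger ball of radius $2\delta$ in $\cC$ thus has a $\delta$-net in $\cC$ of that size.

Now let $f\in\cC$ have its mode within distance $d$ of the origin, and let $g_0=\mathcal N(0,I)$. The pdfs $f_a\propto f^ag_0^{1-a}$, $0\le a\le1$, belong to $\cC$ and have modes within distance $\kappa d$ of the origin. By \eqref{eq:poincare},
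\[
\big\|\partial_a\sqrt{f_a}\big\|_2^2=\tfrac14\Var_{f_a}\ln(f/g_0)\le Cd^2 .
\]
So $f$ is reached from $g_0$ in $k=\lceil Cd/\delta\rceil$ steps of Hellinger length at most $\delta$. Starting from $\{g_0\}$, replace each point by a $\delta$-net of its $2\delta$-ball, and do this $k$ times. By induction on the steps, the resulting set $\mathcal G\subset\cC$ contains a point within $\delta$ of every such $f$. Its size satisfies $\ln|\mathcal G|\le km_\ell\ln9$.

\textbf{Upper bounds.} For such $f$, consider
\[
\hat h=\min_{g\in\mathcal G}\Big\{-\frac1n\sum_{i=1}^n\ln g(X_i)\Big\},\qquad\bar h=-\frac1n\sum_{i=1}^n\ln f(X_i).
\]
The variable $\bar h$ has mean $h(f)$ and variance at most $\E|\nabla V|^2/n\le\kappa d/n$. If $g^*\in\mathcal G$ is within $\delta$ of $f$, then
\[
\hat h-\bar h\le\frac1n\sum_i\ln\frac{f(X_i)}{g^*(X_i)}.
\]
By Lemma \ref{lem:ratio}, the right side has mean at most $C\delta^2$ and variance at most $C/n$. In the other direction, each likelihood ratio has mean one, so
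\[
\Prob\big(n(\bar h-\hat h)>\ln|\mathcal G|+t\big)\le e^{-t}.
\]
The mean square error is therefore at most $C(\delta^4+d/n+(km_\ell/n)^2)$. Since $m_\ell\le\sqrt n$, $\delta\ge d^{-1/2}$ and $n\ge e^{\sqrt d}$, this is at most $C\delta^4\le Cd^2\lambda^{-4}$.

For general $f\in\cC$, subtract one observation from all the others. The mode is then within distance $d$ of the origin, except with probability $Ce^{-cd^2}$. Since $|h|\le Cd$ on $\cC$, clipping the estimate makes this event negligible.

Marginals of pdfs in $\cC$ obey the same Hessian bounds, by the Pr\'ekopa-Leindler theorem and direct differentiation. Padding them with independent standard Gaussian coordinates returns them to $\cC$. So $I(f)$, which is a signed sum of three entropies, can be estimated at the same rate.

\textbf{Lower bounds.} Use case (b) of Appendix \ref{ap:main}, with its notation. Here $\ell\ge\sqrt d$ and $\sigma^2\asymp d/\lambda^2$. We have
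\[
h(P_G)-h(\gamma)=-D(P_G\|\gamma)+\frac12\int(|x|^2-d)\,p\,d\gamma .
\]
Since $r$ depends only on $x/|x|$, the last integral equals $\int(|x|^2-d)(p-r)\,d\gamma$. By \eqref{eq:pr} and the Cauchy-Schwarz inequality, it is $O(\sqrt{\omega d})=o(\sigma^2)$. With \eqref{eq:sep}, this gives $h(\gamma)-h(P_G)\ge c\sigma^2$ on $\mathcal E$.

For mutual information, let $r'$ be obtained from $r$ by integrating out one of the two blocks of coordinates. Two standard Gaussian vectors that share one block and are otherwise independent have $|\rho|\le3/4$, except with probability $Ce^{-cd}$. So \eqref{eq:cov} gives $\E\|r'-1\|_2^2\le Ce^{-c\ell}$. By Markov's inequality and \eqref{eq:pr}, there is an event $\mathcal E'\subset\mathcal E$ of probability at least $1/2$ on which both marginals of $P_G$ are within $Ce^{-c\ell}$ of Gaussian in $L^1$. On $\mathcal E'$, \eqref{eq:sep} shows that the Hellinger distance from $P_G$ to the product of its marginals is at least $c\sigma$. Hence $I(P_G)\ge c\sigma^2$, while $I(\gamma)=0$.

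The argument following \eqref{eq:test} now gives both lower bounds. \hfill$\square$

\end{document}
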